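\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{tm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cl}[lm]{Corollary}
\newtheorem*{tm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\SB}{SB}
\newcommand{\HH}{\mathrm H}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\RM}{\mathcal R}
\newcommand{\Res}{\mathrm R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\un}{\mathbf 1}

\begin{document}

\title{Morava motives of arbitrary flag varieties and Rost invariant}
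\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two inner twists of a flag variety of an absolutely simple group have isomorphic motives for the second Morava K-theory. The parabolic subgroup is arbitrary, the group may be of outer type, and the criterion involves only Galois cohomology in degrees $2$ and $3$. For inner type it reduces to explicit conditions on Tits algebras and Rost invariants. This extends a theorem of Lavrenov and Petrov on varieties of Borel subgroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}
By a theorem of Panin~\cite{Pa}, the K-theory of a twisted flag variety is governed by Tits algebras, which are invariants of degree $2$. Sechin and Semenov found that the second Morava K-theory $\mathrm K(2)^*$ at a prime $p$ sees one more degree. For a simple group of inner type, the $\mathrm K(2)$-motive of the variety of Borel subgroups splits exactly when the Tits algebras and the Rost invariant vanish at $p$~\cite[Theorem~9.1]{SeSe}.

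Lavrenov and Petrov~\cite{LP} turned this into an isomorphism criterion for varieties of Borel subgroups of inner type. Their proof rests on the Hopf-theoretic method of~\cite{PS}, and it needs the variety to split over its own function field.

Among the remaining flag varieties, quadrics are the best understood. Working at $p=2$, Lavrenov and Sechin~\cite{LS} showed that function fields of large quadrics reflect isomorphisms of Morava motives, and they attached invertible Morava motives to cohomology classes. For Chow motives there are general criteria in terms of isotropy over all field extensions, due to Vishik for quadrics and to De Clercq and Qu\'eguiner-Mathieu beyond that case~\cite{DC,DQ}.

The present paper removes both restrictions of~\cite{LP}: we allow any parabolic subgroup, and we allow groups of outer type.

\subsection{Overview of cohomological invariants}
All fields have characteristic $0$, and a prime $p$ is fixed. We write $\HH^i(F)=\HH^i\big(F,\QQ_p/\ZZ_p(i-1)\big)$. Tits algebras and Rost invariants are always replaced by their $p$-primary components, so they lie in $\HH^2$ and $\HH^3$. For an integral variety $Y$ over $F$ put
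$$
\KK^i(Y)=\mathrm{Ker}\big(\HH^i(F)\to\HH^i(F(Y))\big).
$$
If $Y$ is a variety of Borel subgroups of inner type, then $\KK^2(Y)$ is the group of Tits algebras. When this group vanishes, $\KK^3(Y)$ is generated by the Rost invariants. These two kernels are the invariants that we use for general flag varieties.

\subsection{Statement of results}
Let $G$ and $G'$ be inner twists of the same quasi-split semi-simple group over $k$. Their Dynkin diagrams are thus identified with one diagram $\Delta$, compatibly with the Galois action. For a Galois-stable $\Theta\subseteq\Delta$ let $X_\Theta$ and $X'_\Theta$ be the varieties of parabolic subgroups of type $\Theta$, where Borel subgroups have type $\Delta$.

\begin{tm*}[Theorem~\ref{tm:main}]
Consider the following conditions.
\begin{enumerate}[{\rm (a)}]
\item $M_{\mathrm K(2)}(X_\Theta)\cong M_{\mathrm K(2)}(X'_\Theta)$.
\item For every extension $F/k$ and every $\Psi\supseteq\Theta$ stable over $F$, one has
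$\KK^i(X_{\Psi,F})=\KK^i(X'_{\Psi,F})$ for $i=2,3$.
\end{enumerate}
Then {\rm(b)} implies {\rm(a)}. The converse holds if $\Theta=\Delta$. It also holds if $G$ is absolutely simple and $\Theta\neq\emptyset$, provided that in type $\mathsf D_{2m}$ we may change the identification of the diagrams by a Galois-equivariant automorphism preserving $\Theta$.
\end{tm*}

\begin{cor*}[see Corollary~\ref{cl:twist}]
Let $G$ be any absolutely simple simply connected group. Twisting by a $G$-torsor with trivial Rost invariant does not change the $\mathrm K(2)$-motive of any flag variety of $G$.
\end{cor*}

For inner type the quantifier over $F$ can be eliminated. Let $G$ now be split simple, $E$ a $G$-torsor, and $P$ a parabolic subgroup of type $\Theta$. Denote by $\beta_i(E)$ the Tits algebra of the fundamental weight $\omega_i$, in Bourbaki's numbering. Let $T(E)$ be the group generated by all $\beta_i(E)$, and $T_P(E)$ the subgroup generated by those with $i\in\Theta$. Call $\Theta$ {\it radical} if $\omega_i$ lies in the root lattice for all $i\in\Theta$.

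\begin{tm*}[Theorem~\ref{tm:inner}]
Let $P\neq G$. Then $M_{\mathrm K(2)}(E/P)\cong M_{\mathrm K(2)}(E'/P)$ if and only if the following conditions hold.
\begin{enumerate}[{\rm (1)}]
\item $T(E)=T(E')$ and $T_P(E)=T_P(E')$.
\item $\langle r(E_{k(X)})\rangle=\langle r(E'_{k(X)})\rangle$, where $r$ is the Rost invariant and $X$ is the product of the Severi--Brauer varieties of the elements of $T(E)$.
\item If $p=2$ and $\Theta$ is radical, then
\begin{itemize}
\item in types $\mathsf B_n$ and $\mathsf C_{2m}$, the group ${}_{E'}G$ is the twist of ${}_EG$ by an ${}_EG^{\mathrm{sc}}$-torsor with trivial Rost invariant;
\item in type $\mathsf D_{2m}$ with $m\geq3$, one has $\beta_1(E)=\beta_1(E')$.
\end{itemize}
\end{enumerate}
\end{tm*}

Outside type $\mathsf D_{2m}$ the second equality in (1) follows from the first. Hence the criterion of~\cite{LP} holds unchanged for {\it every} proper parabolic subgroup, unless $p=2$ and the type is $\mathsf B_n$, $\mathsf C_{2m}$ or $\mathsf D_{2m}$. Condition (3) cannot be dropped. In type $\mathsf B_n$ it says that the two quadratic forms, scaled to have trivial discriminant, are congruent modulo $I^4$. The real forms $\langle1,1,1,1,1\rangle$ and $\langle1,-1,-1,-1,-1\rangle$ satisfy (1) and (2), but their quadrics violate (3).

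For groups with several simple factors and general $\Theta$ we prove only that (b) implies (a). The converse fails there, since a factor may act trivially on $X_\Theta$.

\subsection{Plan of the proof}
The main tool is the following theorem.

\begin{tm*}[Theorem~\ref{tm:reflect}]
Let $Y$ be a flag variety with $\KK^2(Y_F)=\KK^3(Y_F)=0$ for all $F/k$. If the $\mathrm K(2)$-motives of two flag varieties become isomorphic over $k(Y)$, then they are isomorphic over $k$.
\end{tm*}

We first show that these motives are determined by their numerical versions over all field extensions (Theorem~\ref{tm:detect}). The reason is that the motive of a Severi--Brauer variety is a torsor under a Frobenius kernel of the formal group, and in height $2$ this kernel is unipotent.

Next we build a tower of fields in the manner of Merkurjev. It ends in a field of cohomological dimension at most $2$, where $Y$ has a point by a theorem of Borovoi, Colliot-Th\'el\`ene and Skorobogatov. We control numerical motives at each step of the tower.

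The implication (b)$\Rightarrow$(a) then follows by induction on the Tits index. For the converse we recover the Tits index, over suitable fields, by counting Tate summands.

Several ideas come from earlier work. Isotropic and numerical Morava K-theories are due to Vishik and Du, see~\cite{DV}. Function fields that reflect isomorphisms of Morava motives, and descent from splitting fields of symbols, appear in~\cite{LS}. Counting Tate summands over all fields is the method of~\cite{DQ}. The action in Section~\ref{sec:unip} is a variant of the coaction of~\cite{PS}.

\subsection{Organization of the paper}
Sections~\ref{sec:inv} and~\ref{sec:mot} collect what we need about invariants and motives. Section~\ref{sec:unip} treats Severi--Brauer varieties, and Section~\ref{sec:tow} constructs the towers. Theorem~\ref{tm:reflect} is proved in Section~\ref{sec:num}, and the main results in Section~\ref{sec:res}.

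\section{Background on cohomological invariants}\label{sec:inv}

\subsection{Tits algebras}
Let $G$ be a semi-simple group over $F$. Its {\it flag varieties} are the varieties $X_\Theta$. Its {\it Tits index} is the largest $\Psi$ with $X_\Psi(F)\neq\emptyset$; it is stable under the opposition involution of $\Delta$.

Let $\Pi$ be the weight lattice modulo the root lattice, and let $\beta\colon\Pi^{\Gal(\overline F/F)}\to\HH^2(F)$ be the Tits homomorphism~\cite[\S27]{KMRT}. For a vertex $i$ with field of definition $F_i$ put $\beta_i=\beta(\omega_i)\in\HH^2(F_i)$. We call the $\beta_i$ with $i\in\Theta$ the {\it Tits algebras of $X_\Theta$}. Their corestrictions generate $\KK^2(X_\Theta)$, see~\cite{MT}. For Severi--Brauer varieties this is Amitsur's theorem.

\subsection{Rost invariant}
We use four known facts about a simply connected group $G$. In (R2)--(R4) the group is absolutely simple.
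\begin{enumerate}[(R1)]
\item Let $G=\prod\Res_{F_j/F}G_j$ with $G_j$ absolutely simple, and let $\xi=(\xi_j)$ be a $G$-torsor. Then $\KK^2(\xi)=0$, and $\KK^3(\xi)$ is generated by the classes $\cores_{F_j/F}r(\xi_j)$. See~\cite[Lemma~2.2]{BCS} and~\cite[Part~2, Theorem~9.10]{GMS}.
\item If $\xi\in\HH^1(F,{}_\eta G)$ corresponds to $\eta'\in\HH^1(F,G)$ under the twisting bijection, then $r(\xi)=r(\eta')-r(\eta)$~\cite[Lemme~7]{Gi00}.
\item Let $G$ be of inner type $\mathsf C_{2m+1}$, $\mathsf D_n$, $\mathsf E_6$ or $\mathsf E_7$, and let $e$ be the exponent of $\beta(\Pi)$. Then some torsor under the center of $G$ over $F(\lambda)$ has Rost invariant $(\lambda)\cup b$, where $b\in\beta(\Pi)$ has order $e$~\cite{MPT,GQ}. This invariant has order $e$.
\item One has $2r=0$ for all groups of types $\mathsf B$ and $\mathsf C$, and for split groups of type $\mathsf D$~\cite[Part~2]{GMS}.
\end{enumerate}

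Let $G$ be absolutely simple and simply connected, and $Q\subseteq G$ a parabolic subgroup. Denote by $n_Q$ the least positive integer that kills the Rost invariants of all $Q$-torsors over all extensions of $F$.

\begin{lm}\label{lm:ker}
For every $G$-torsor $\xi$ the group $\KK^3(\xi/Q)$ is generated by $n_Q\,r(\xi)$.
\end{lm}
\begin{proof}
Over $F(\xi/Q)$ the torsor $\xi$ reduces to $Q$, so $n_Qr(\xi)$ lies in the kernel.

Conversely, embed $Q$ into some $\mathrm{GL}_N$, and let $\zeta$ be the generic $Q$-torsor over $F'=F(\mathrm{GL}_N/Q)$. The variety of isomorphisms between the $G$-torsors $\zeta$ and $\xi$ is a ${}_\zeta G$-torsor, and $\xi/Q$ has a point over its function field. By (R1) and (R2), any $\alpha\in\KK^3(\xi/Q)$ satisfies $\alpha=m\big(r(\xi)-r(\zeta)\big)$ over $F'$ for some integer $m$. By specialization~\cite[Part~1, Theorem~12.3]{GMS}, this equality holds with any $Q$-torsor in place of $\zeta$. The trivial torsor gives $\alpha=m\,r(\xi)$, and the other torsors then give $n_Q\mid m$.
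\end{proof}

\subsection{Good fields}
A field is {\it $p$-special} if all its finite extensions have $p$-power degree. We call it {\it reduced} if, in addition, index equals exponent for central simple algebras over each of its finite extensions. A reduced field is {\it good} if $\HH^3(F,\ZZ/p)=0$, that is, if $\mathrm{cd}(F)\leq2$. Finite extensions of good fields are good.

Over a good field all torsors under simply connected groups are trivial. For groups without factors of type $\mathsf E_8$ this is~\cite[Theorem~1.2]{CGP}. For $\mathsf E_8$ only $p=2,3,5$ matter. Gille proved that in cohomological dimension at most $2$ an $\mathsf E_8$-torsor split by a cyclic extension of degree $2$, $3$ or $5$ is trivial~\cite{Gi01}, and every finite extension of a $p$-special field is a tower of cyclic extensions of degree $p$. Thus our good fields are good in the sense of~\cite{BCS}, and~\cite[Lemma~2.2(vi) and Theorem~3.8]{BCS} give the following.

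\begin{tm}[Borovoi, Colliot-Th\'el\`ene, Skorobogatov]\label{tm:good}
Over a good field, a flag variety has a rational point if and only if its Tits algebras are trivial.
\end{tm}

\begin{lm}\label{lm:base}
Let $G$ be absolutely simple and simply connected over a reduced field. Assume that all $\beta_i$ vanish, or that the type is $\mathsf B$, $\mathsf C$, ${}^3\mathsf D_4$ or exceptional. Then $G={}_\eta G_0$ for a torsor $\eta$ under a simply connected group $G_0$ with Tits index $\{i\mid\beta_i=0\}$. The anisotropic kernel of $G_0$ is a product of groups $\mathrm{SL}_1(D)$, where $D$ is a Tits algebra of $G$.
\end{lm}
\begin{proof}
It suffices to find such a $G_0$ with the same Tits class as $G$~\cite[\S31]{KMRT}. If all $\beta_i$ vanish, take the quasi-split form. Otherwise the Tits class is given by a division algebra $D$ of degree $p$, and either $p=2$ and the type is $\mathsf B_n$, $\mathsf C_n$ or $\mathsf E_7$, or $p=3$ and the type is ${}^1\mathsf E_6$. Take respectively a quadratic form of Witt index $n-1$, a hermitian form over $D$ of maximal Witt index, or the groups $\mathsf E_{7,4}^9$ and ${}^1\mathsf E_{6,2}^{16}$ attached to $D$ in~\cite{Ti}.
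\end{proof}

\section{Background on Morava motives}\label{sec:mot}

\subsection{Morava K-theory}
For isomorphisms of motives of flag varieties, coefficients $\ZZ_{(p)}$ and $\Fp$ give the same answer, and one may set $v_2=1$~\cite[Section~4]{LP}. We therefore work with
$$
A(-)=\mathrm K(2)^*\big(-;\Fp[v_2^{\pm1}]\big)/(v_2-1).
$$
This theory is graded modulo $d=p^2-1$, and $A(\Spec F)=\Fp$. Its formal group law $+_\Phi$ has height $2$, so $[p](x)$ is a unit multiple of $x^{p^2}$.

For a smooth projective $V$ let $\chi\colon A(V)\to\Fp$ be the push-forward, and put $\chi(V)=\chi(1)$. For connected $V$ let $\varepsilon\colon A(V)\to\Fp$ be the restriction to the generic point. Its kernel is nilpotent, and by the degree formula it is spanned by classes $[V'\to V]$ with $\dim V'<\dim V$. By localization, $A(Z\times V)\to A(Z_{F(V)})$ is surjective. See~\cite{LM,GV}.

\subsection{Motives}
We write $M(V)$ for the $A$-motive of $V$, and $\un$ for the motive of the point. Consider the motives over $F$ that split over $\overline F$. As morphisms take the {\it rational} correspondences, that is, those correspondences over $\overline F$ which come from $F$. Let $\MM(F)$ be the idempotent completion of this category.

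It is a rigid tensor category with a faithful realization $M\mapsto\overline M$ in finite-dimensional graded $\Fp$-spaces. So it has the Krull--Schmidt property, and an endomorphism with invertible realization is invertible. By Rost nilpotence~\cite[Corollary~4.5]{GV}, two flag varieties have isomorphic motives if and only if they have isomorphic images in $\MM(F)$.

A {\it flag scheme} is a finite disjoint union of flag varieties over finite extensions of $F$. The {\it Green ring} $\GG(F)$ is the $\QQ$-vector space on the isomorphism classes of indecomposable summands of Tate twists of motives of flag schemes. Its multiplication is the tensor product. We write $[Y]=[M(Y)]$ and $t=[\un(1)]$, so that $t^d=1$.

\subsection{Isotropic varieties}
A smooth projective $V$ is {\it $A$-isotropic} if $\chi(w)=1$ for some $w\in A(V)$, and {\it $A$-anisotropic} otherwise. A connected variety whose field of constants has degree divisible by $p$ is $A$-anisotropic.

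\begin{lm}\label{lm:fam}
Let $V$ be connected, smooth and projective, and let $M,N\in\MM(F)$. In {\rm(i)} and {\rm(ii)} let $f\colon M\to N$ be a morphism that has a section over $F(V)$.
\begin{enumerate}[{\rm (i)}]
\item If $V$ is $A$-isotropic, then $f$ has a section.
\item If $V$ is a flag scheme, then $f\otimes\mathrm{id}_{M(V)}$ has a section.
\item If $V$ is a flag scheme and $M_{F(V)}\cong N_{F(V)}$, then $M\otimes M(V)\cong N\otimes M(V)$. Hence $\delta\cdot[V]=0$ for every $\delta\in\GG(F)$ with $\delta_{F(V)}=0$.
\end{enumerate}
\end{lm}
\begin{proof}
Call a rational element of degree $0$ in $\Hom(\overline N,\overline M)\otimes A(\overline V)$ a {\it family}. Families compose $A(\overline V)$-linearly. By localization, each morphism over $F(V)$ is the generic fiber of a family. A family of endomorphisms with generic fiber the identity is unipotent, so its inverse is again a family.

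It follows that $fs=\mathrm{id}$ for some family $s$. If $w$ is homogeneous with $\chi(w)=1$, then $(\mathrm{id}\otimes\chi)(sw)$ is a section of $f$. This proves (i). A family also defines a morphism $N\otimes M(V)\to M\otimes M(V)$, compatibly with composition. This proves (ii) and (iii).
\end{proof}

A {\it tower} is a well-ordered chain of fields, with unions at limit stages. An extension is {\it mild} if it is the union of a tower whose steps are function fields of connected $A$-isotropic varieties. Every cycle is defined at some stage of a tower, so Lemma~\ref{lm:fam}(i) extends to mild extensions. In particular, $A$-anisotropic flag schemes stay $A$-anisotropic over them.

Let $W$ be a flag scheme. An object $N$ is {\it $W$-projective} if the projection $M(W)\otimes N\to N$ has a section. This property passes to sums, summands and twists, and it descends along mild extensions. An object that is $W$-projective and $W'$-projective is $(W\times W')$-projective. An indecomposable $(W\sqcup W')$-projective object is $W$-projective or $W'$-projective, because its endomorphism ring is local. By Lemma~\ref{lm:fam}(ii), the motive of a connected flag scheme $Y$ is $W$-projective if $W$ has an $F(Y)$-point.

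\subsection{Numerical equivalence}
A morphism $f\colon M\to N$ is {\it negligible} if $\mathrm{tr}(gf)=0$ for all $g\colon N\to M$. Equivalently, the corresponding morphism $M\otimes N^\vee\to\un$ has no section. So negligible morphisms stay negligible over mild extensions. An object is negligible if its identity is.

Let $\Num(M)$ be the quotient of $\bigoplus_{i\in\ZZ/d}\Hom(\un(i),M)$ by the negligible morphisms. Its dimension $\tau(M)$ is the number of Tate summands of $M$. A mild extension $K/F$ induces an injection $\Num(M)\to\Num(M_K)$. If $Y$ is $A$-anisotropic, then $\tau(M(Y)\otimes M)=0$ for all $M$.

Let $\langle M,N\rangle$ be the dimension of $\Hom(M,N)$ modulo negligible morphisms. A non-invertible endomorphism of an indecomposable object is nilpotent and has trace $0$. Hence distinct indecomposable objects are orthogonal, and we obtain a positive semi-definite form on $\GG(F)$. One has $\langle\delta,\delta\rangle=0$ exactly when $\delta$ is a combination of negligible objects. Moreover,
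\begin{equation}\label{eq:sq}
\delta^2=0\quad\Longrightarrow\quad\langle\delta,\delta\rangle=0.
\end{equation}
Indeed, $\langle\delta\delta^\vee,\delta\delta^\vee\rangle=\langle\delta,\delta^2\delta^\vee\rangle=0$, and so $\langle\delta,\delta\rangle=\langle\delta\delta^\vee,1\rangle=0$ by the Cauchy--Schwarz inequality.

\subsection{Fixed points}
If a split torus $S$ acts on a flag variety $X$, then
\begin{equation}\label{eq:BB}
M(X)\cong\bigoplus_j M(Y_j)(n_j),
\end{equation}
where the $Y_j$ are the components of $X^S$, and $n_j$ is the rank of the attracting normal bundle for a general cocharacter. See~\cite{Br,CGM} for Chow motives, and~\cite[Section~2]{VY} for the passage to $A$.

Let $S$ be a maximal split torus of $G$, and $X=X_\Theta$. Then the $Y_j$ are flag varieties of the anisotropic kernel over finite extensions of $F$. Their types, their fields of constants and the $n_j$ depend only on $\Theta$, the Tits index and the Galois action on $\Delta$. Let $\nu(X)$ be the number of components equal to $\Spec F$. The other components have no rational points, and $\nu(X)>0$ if and only if $X(F)\neq\emptyset$.

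Let $\mathsf W$ be the Weyl group, and let $\lambda_\Theta=\sum_{i\in\Theta}\omega_i^\vee$ be the sum of the fundamental coweights in $\Theta$. Let $\mathfrak a_\Psi$ be the $\QQ$-span of the $\lambda_O$, where $O$ runs over the Galois orbits in $\Psi$.

\begin{lm}\label{lm:nu}
Let $G$ and $G'$ be inner twists of one absolutely simple group, with Tits indices $\Psi$ and $\Psi'$ containing $\Theta\neq\emptyset$. Then $\nu(X_\Theta)=|\mathsf W\lambda_\Theta\cap\mathfrak a_\Psi|$. If $\Psi\subsetneq\Psi'$, then $\nu(X_\Theta)<\nu(X'_\Theta)$.
\end{lm}
\begin{proof}
Choose a maximal $F$-torus containing $S$, and a compatible system of simple roots. The cocharacters of $S$ then span $\mathfrak a_\Psi$. A parabolic $F$-subgroup containing $S$ contains its centralizer, and hence the maximal torus. The parabolic subgroups of type $\Theta$ containing that torus correspond to $\mathsf W\lambda_\Theta$, and those defined over $F$ correspond to the elements of $\mathfrak a_\Psi$. This gives the formula.

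The relative Weyl group acts irreducibly on $\mathfrak a_{\Psi'}$, so $\mathsf W\lambda_\Theta\cap\mathfrak a_{\Psi'}$ spans $\mathfrak a_{\Psi'}$. It is therefore not contained in the proper subspace $\mathfrak a_\Psi$.
\end{proof}

\section{Argument with unipotent torsors}\label{sec:unip}

Let $F'$ be an \'etale $F$-algebra. Let $W'$ be either a $\ZZ/p$-torsor over $F'$, or a Severi--Brauer scheme over $F'$ of relative dimension $m-1$, where $m$ is a power of $p$. We call the Weil restriction $W=\Res_{F'/F}W'$ a {\it basic} scheme. Let $W_0$ be $\Res_{F'/F}(\ZZ/p)$ or $\Res_{F'/F}\mathbb P^{m-1}$, respectively.

\begin{prop}\label{prop:unip}
The class $[W_0]$ is invertible in $\GG(F)$. If $N$ is $W$-projective, then $M(W)\otimes N\cong M(W_0)\otimes N$.
\end{prop}
\begin{proof}
Let $I$ be the set of geometric points of $\Spec F'$, and $\Gamma$ a finite quotient through which the Galois group acts on $I$. The cell decomposition shows that $[W_0]$ comes from the rational Burnside ring of $\Gamma$ tensored with $\QQ[t]/(t^d-1)$. Its mark at $H\leq\Gamma$ is a product over the $H$-orbits $O\subseteq I$. The factors are $p$ in the first case, and $\sum_{j<m}t^{j|O|}$ in the second. They do not vanish at any $d$-th root of unity, because $m$ is prime to $d$. So $[W_0]$ is invertible.

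We next identify the realizations of $M(W)$ and $M(W_0)$ with a commutative local Hopf algebra $\Lambda$, whose counit realizes the projection to $\un$. We also construct morphisms
$$
\mu\colon M(W_0)\otimes M(W)\to M(W),\qquad\mu'\colon M(W)\otimes M(W)\to M(W_0)
$$
with realizations $a\otimes b\mapsto ab$ and $a\otimes b\mapsto a\,\iota(b)$, where $\iota$ is the antipode. In the first case $W$ is a $W_0$-torsor. We take $\Lambda=\Fp[(\ZZ/p)^I]$, the action map and the difference map.

In the second case, $A(\mathbb P^{m-1})=\Fp[x]/(x^m)$ is the coordinate ring of a Frobenius kernel $\mathbb H$ of $\Phi$. A formal group of dimension $1$ and height $2$ has no multiplicative part, so the Cartier dual of $\mathbb H$ is connected. Hence the dual $\Lambda$ of $A(\overline W)=A(\overline W_0)=\mathcal O(\mathbb H^I)$ is local.

The diagonal of $\mathbb P^{m-1}\times\mathbb P^{m-1}$ is the top Chern class of $\mathcal O(1,0)^{\oplus m}/\mathcal O(1,-1)$. The bundle $\mathcal O(1,0)^{\oplus m}$ has trivial Chern polynomial, so the diagonal equals $(x-_\Phi y)^{m-1}$. Substituting in this identity, we see that the required realizations are given by the correspondences
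$$
\mu=\prod_{i\in I}(s_i+_\Phi x_i-_\Phi y_i)^{m-1},\qquad
\mu'=\prod_{i\in I}(x_i-_\Phi y_i-_\Phi s_i)^{m-1}.
$$
Here $s_i$, $x_i$, $y_i$ are the hyperplane classes on $\overline W_0$ and on the two copies of $\overline W$. The line bundle $\mathcal O(1,-1)$ is defined on $W'\times W'$. So both products are powers of top Chern classes of direct images of line bundles along $F'/F$, and they are rational.

Let $\sigma\colon N\to M(W)\otimes N$ be a section of the projection. Then $(\mu\otimes1)(1\otimes\sigma)$ and $(\mu'\otimes1)(1\otimes\sigma)$ are morphisms in opposite directions between $M(W_0)\otimes N$ and $M(W)\otimes N$. Their realizations are $\Lambda$-linear endomorphisms of $\Lambda\otimes\overline N$, equal to the identity modulo the maximal ideal. So both composites are invertible.
\end{proof}

\begin{cl}\label{cl:SB}
The Severi--Brauer variety of a non-split algebra of $p$-power degree is $A$-anisotropic. Consequently, mild extensions are injective on $\HH^2$.
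\end{cl}
\begin{proof}
If the variety $W$ is $A$-isotropic, then $\un$ is $W$-projective. So $M(W)$ is split, and the hyperplane class $x$ is rational. Modulo $x^2$, subvarieties of codimension at least $2$ have class zero, and a divisor of degree $a$ has class $ax$. Thus $W$ has a divisor of degree prime to $p$, and the algebra splits.
\end{proof}

\section{Argument with towers of fields}\label{sec:tow}

\subsection{Norm varieties}
Let $F$ be $p$-special. By the norm residue theorem, $\HH^3(F,\ZZ/p)$ is the $p$-torsion of $\HH^3(F)$ and is generated by symbols.

By the work of Rost and Voevodsky~\cite{SJ,Vo,KM}, a non-zero symbol $\gamma$ has a {\it norm variety} $V$. It is smooth, projective and geometrically integral of dimension $d$, and its characteristic number $s_d(V)$ is not divisible by $p^2$. Over any extension, $\gamma$ vanishes if and only if $V$ has a zero-cycle of degree prime to $p$. The $p$-local Chow motive of $V$ has a summand, the Rost motive, which becomes a sum of $p$ Tate motives whenever $\gamma$ vanishes. By~\cite[Section~2]{VY} it gives a summand $\RM\in\MM(F)$ of $M(V)$ with the same property.

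\begin{lm}\label{lm:norm}
One has $\chi(V)\neq0$ and $\KK^3(V)=\langle\gamma\rangle$. If $\gamma_K\neq0$, then $\chi(u)=\chi(V)\,\varepsilon(u)$ for all $u\in A(V_K)$. In particular, $\tau(\RM)\leq1$.
\end{lm}
\begin{proof}
The grading forces $\chi(V')=0$ for $0<\dim V'<d$. So $\chi$ kills the decomposable elements of dimension $d$ in the Lazard ring. The class of $V$ generates the $p$-local indecomposables of that dimension, and $v_2\mapsto1$. Thus $\chi(V)\neq0$.

The symbol $\gamma$ is the Rost invariant of a torsor under some $\mathrm{SL}_1(D)$. Over the function field of this torsor, $V$ has a zero-cycle of degree prime to $p$. So (R1) gives the kernel.

If $\gamma_K\neq0$, all closed points of $V_K$ have degree divisible by $p$. Then $\chi$ vanishes on $\mathrm{Ker}\,\varepsilon$ by the degree formula. In particular, the pairing $\chi(uu')$ on $A(V)$ has rank $1$.
\end{proof}

\subsection{Index reduction}
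Let $F$ be $p$-special and $L/F$ finite. Let $D_1$ and $D_2$ be central simple $L$-algebras of degree $p$ such that $D_1\otimes D_2$ is a division algebra. Put
\begin{equation}\label{eq:V}
V=\Res_{L/F}\SB_p(D_1\otimes D_2),
\end{equation}
where $\SB_i$ denotes the variety of right ideals of reduced dimension $i$. The equations in the next proof are of the kind used to study algebras over $C_2$-fields, cf.~\cite{Ma}.

\begin{lm}\label{lm:index}
The variety~\eqref{eq:V} is $A$-isotropic, and $\tau(M)=\tau(M_{F(V)})$ for every $M\in\MM(F)$.
\end{lm}
\begin{proof}
Consider the projective space $\mathbb P^{2p^2-3}_L$ of pairs $(x,y)\in D_1\oplus D_2$ of elements of reduced trace zero. Let $C$ be the locus where $x$ and $y$ have the same reduced characteristic polynomial. It is cut out by forms of degrees $2,\ldots,p$. So the class $\prod_{j=2}^p[j](h)$ vanishes outside $C$, where $h$ is the hyperplane class. This product is a unit multiple of $h^{p^2+p-2}$, and $p^2+p-2\leq2p^2-3$. Hence the class of a point vanishes outside $C$. By localization there is a connected smooth projective $V'\to C$ with $\chi(V')\neq0$.

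Suppose that $D_1\otimes D_2$ is a division algebra over $L(V')$. One of $x,y$ is non-zero, hence non-central, so their common characteristic polynomial is irreducible. Then $D_1\otimes D_2$ contains the tensor square of a field extension of degree $p$, which has zero divisors. This contradiction shows that $\SB_p(D_1\otimes D_2)$ has an $L(V')$-point. It is therefore $A$-isotropic, and receives a morphism from some smooth projective $V''$ with $\chi(V'')\neq0$. Since $\chi(\Res_{L/F}V'')=\chi(V'')^{[L:F]}$, the variety $V$ is $A$-isotropic.

Over $L(V)$ we have $D_1\otimes D_2=\mathrm M_p(D)$, and $D$ is a division algebra by Corollary~\ref{cl:SB}. The fixed locus of the diagonal split torus on $\SB_p(\mathrm M_p(D))$ is the union of the varieties $\prod_j\SB_{i_j}(D)$ with $\sum i_j=p$. Among them are $p$ rational points, with twists $0,p^2,\ldots,(p-1)p^2$. The function fields of the others split $D$, so these are $A$-anisotropic.

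Now take the Weil restriction of this fixed locus. A geometrically connected component is the Weil restriction of one of the varieties just listed, and it is $A$-anisotropic unless it is a point. The fields of constants of the other components have degree divisible by $p$. By~\eqref{eq:BB}, $\Num(M(V_{F(V)}))$ has a basis in dimensions $jp^2[L:F]$ with $0\leq j<p$. Only $j=0$ gives $0$ modulo $d$.

Let $w\colon\un\to M(V)$ satisfy $\chi(w)=1$. By the last paragraph, $w$ is numerically equivalent over $F(V)$ to the generic point $\eta$. Every $y\colon\un\to M_{F(V)}$ has the form $\tilde y\circ\eta$ for some $\tilde y\colon M(V)\to M$. So $y$ is numerically equivalent to $\tilde y\circ w$, which is defined over $F$. Applying this to the twists of $M$, we see that the injection $\Num(M)\to\Num(M_{F(V)})$ is onto.
\end{proof}

\subsection{Towers}
We call the following extensions of $F$ {\it elementary}. All of them are mild.
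\begin{enumerate}[(E1)]
\item A non-trivial finite extension of degree prime to $p$.
\item The function field of a variety~\eqref{eq:V}, for $p$-special $F$.
\item The function field of a norm variety, for $p$-special $F$.
\end{enumerate}

\begin{lm}\label{lm:tower}
A field without extensions of kinds {\rm(E1)} and {\rm(E2)} is reduced. Every field has a good extension which is the union of a tower of elementary extensions.
\end{lm}
\begin{proof}
A field as in the first claim is $p$-special. Over each of its finite extensions, the Brauer classes of index at most $p$ form a subgroup. By the Merkurjev--Suslin theorem this is the whole $p$-torsion. Induction on the exponent shows that index equals exponent.

For the second claim, pass to a $p$-special closure and well-order the triples $(L,D_1,D_2)$ and the symbols over it. Treat them in turn: make the current field $p$-special, and perform (E2) or (E3) if the datum still defines such an extension. Repeat the whole procedure countably many times. The union has no elementary extensions, so it is good.
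\end{proof}

\begin{tm}\label{tm:iso}
A flag variety is $A$-isotropic if and only if its Tits algebras are trivial.
\end{tm}
\begin{proof}
The algebra $\beta_i$ of a flag variety $X$ dies over $F_i(X)$. So if $X$ is $A$-isotropic, then $\beta_i=0$ by Corollary~\ref{cl:SB}. Conversely, if the Tits algebras are trivial, then $X$ has a point over a mild extension by Lemma~\ref{lm:tower} and Theorem~\ref{tm:good}.
\end{proof}

Let $\alpha\in\HH^3(F)$ have order $p$. We say that $F$ is {\it $\alpha$-closed} if every connected $A$-isotropic $V$ with $\alpha_{F(V)}\neq0$ has a rational point. Adjoining the function fields of such varieties one after another, as in Lemma~\ref{lm:tower}, we obtain from any pair $(F,\alpha)$ an $\alpha$-closed extension in which $\alpha$ stays non-zero.

\begin{lm}\label{lm:closed}
An $\alpha$-closed field is reduced, and $\alpha$ is a symbol over it.
\end{lm}
\begin{proof}
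Extensions of degree prime to $p$ do not kill $\alpha$, so the field is $p$-special. Since $\alpha\neq0$, there is a non-zero symbol $\gamma$. Its norm variety has no rational point and therefore kills $\alpha$. Hence $\alpha\in\langle\gamma\rangle$ by Lemma~\ref{lm:norm}. A variety~\eqref{eq:V} would also kill $\alpha$, and so split its Rost motive $\RM$. Lemma~\ref{lm:index} would then give $\tau(\RM)=p$, contrary to Lemma~\ref{lm:norm}.
\end{proof}

\begin{prop}\label{prop:nu}
Let $X$ be a flag variety over a good or $\alpha$-closed field $F$. Then $\nu(X)$ depends only on $M(X)$.
\end{prop}
\begin{proof}
Use~\eqref{eq:BB} for a maximal split torus, and let $Y_j\neq\Spec F$. If $F$ is good, then $Y_j$ is $A$-anisotropic by Theorems~\ref{tm:good} and~\ref{tm:iso}. So $\nu(X)=\tau(M(X))$.

If $F$ is $\alpha$-closed, let $\RM$ be the Rost motive of $\alpha$, and put
$$
\psi(M)=p\,\tau(M)-\tau(M\otimes\RM).
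$$
Either $Y_j$ is $A$-anisotropic, or it kills $\alpha$. In the latter case $M(Y_j)\otimes\RM$ is a sum of $p$ twists of $M(Y_j)$ by Lemma~\ref{lm:fam}(iii). In both cases $\psi(M(Y_j))=0$. Thus $\psi(M(X))=\big(p-\tau(\RM)\big)\nu(X)$, and $p-\tau(\RM)>0$.
\end{proof}

\section{Numerical Morava motives}\label{sec:num}

\subsection{Detection over field extensions}
Let $X$ be a flag variety. Represent its Tits algebras by algebras of one and the same $p$-power degree, and let $W(X)$ be the corresponding basic scheme. It has a point over every field over which $X$ has one. By Theorem~\ref{tm:iso}, it has a rational point exactly when $X$ is $A$-isotropic.

\begin{lm}\label{lm:negl}
Let $Y$ be a connected flag scheme over $F$. Let $L/F$ be a finite Galois $p$-extension that contains the field of constants of $Y$ and splits its group $G$. Let $U$ be a negligible indecomposable summand of a twist of $M(Y)$. Then one of the following holds.
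\begin{enumerate}[{\rm (i)}]
\item $U$ is $\Spec L'$-projective for a cyclic subextension $L'/F$ of degree $p$.
\item $Y$ is geometrically connected, and $U$ is $W(X)$-projective for an $A$-anisotropic flag variety $X$ of $G$.
\end{enumerate}
\end{lm}
\begin{proof}
If $Y$ is not geometrically connected, it maps to some $\Spec L'$, and (i) holds. Otherwise let $W$ be the disjoint union of all the schemes in (i) and (ii). Let $K$ be the function field of the product of the $A$-isotropic flag varieties of $G$. It is a mild extension of $F$.

Apply~\eqref{eq:BB} to $Y_K$ and a maximal split torus of $G_K$. A component $Y_j$ that is not geometrically connected maps to $W_K$. Suppose that $Y_j$ is geometrically connected of positive dimension. Then over $K(Y_j)$ some flag variety $X$ of $G$ without $K$-points acquires a point. This $X$ is $A$-anisotropic by the choice of $K$, so $W$ has a $K(Y_j)$-point.

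Thus $M(Y_K)$ is a sum of Tate motives and a $W$-projective motive. The object $U_K$ is negligible and has no Tate summands, so it is $W$-projective by Krull--Schmidt. Then $U$ is $W$-projective too, and the claim follows since $U$ is indecomposable.
\end{proof}

\begin{tm}\label{tm:detect}
Let $\delta\in\GG(k)$. If $\langle\delta_F,\delta_F\rangle=0$ for all $F/k$, then $\delta=0$. In particular, $\delta^2=0$ implies $\delta=0$.
\end{tm}
\begin{proof}
The second claim follows from the first by~\eqref{eq:sq}. Suppose that $\delta\neq0$. Choose a flag scheme $Z$ such that $\delta$ is a combination of summands of twists of $M(Z)$. Choose a finite Galois extension $L/k$, with group $\Gamma$, that contains the fields of constants of $Z$ and splits the groups of its components.

{\it Step 1: reductions.} Replace $k$ by an extension over which $\delta\neq0$ and $|\Gamma|$ is minimal. Then $\delta\cdot[\Spec L^H]=0$ for all proper subgroups $H<\Gamma$.

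We use Conlon's induction theorem~\cite[\S80]{CR}: if a finite group $\Gamma$ has no normal Sylow $p$-subgroup, then the trivial module is a rational combination of the modules $\Fp[\Gamma/H]$, $H\neq\Gamma$, in the Green ring of $\Fp\Gamma$. Permutation modules are Artin motives, so such a relation would give $\delta=0$. Hence $\Gamma$ has a normal Sylow $p$-subgroup. Let $k_1$ be its fixed field, and $C=\Gal(k_1/k)$.

Let $\theta\in\GG(k)$ come from the element of the rational Burnside ring with mark $1$ at $\Gamma$ and mark $0$ at all proper subgroups. Then $\theta\delta=\delta$, and $\theta$ vanishes over $L^H$ for $H\neq\Gamma$.

The groups of the geometrically connected components of $Z_{k_1}$ have finitely many $A$-anisotropic flag varieties $X$. Replace $k$ by a regular extension over which $\delta\neq0$ and their number is minimal. Let $\mathcal W$ be the finite set consisting of the basic schemes $\Res_{k_1/k}W(X)$ for these $X$, and $\Res_{k_1/k}\Spec L'$ for the cyclic subextensions $L'/k_1$ of degree $p$ in $L$. We have $\delta\cdot[W]=0$ for all $W\in\mathcal W$. For the first kind this holds because $\delta_{k(W)}=0$ by minimality. A scheme of the second kind is split by $L$ and has no rational point. Therefore
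\begin{equation}\label{eq:kill}
\delta=\delta\cdot\theta\prod_{W\in\mathcal W}\big(1-[W]/[W_0]\big).
\end{equation}

{\it Step 2: the factor after $\delta$ in~\eqref{eq:kill} kills each indecomposable $N$ occurring in $\delta$.} By assumption $N$ is negligible, and so is $N_{k_1}$. Since $|C|$ is prime to $p$, morphisms over $k$ are the $C$-invariant morphisms over $k_1$. Also $N$ is a summand of $\cores_{k_1/k}U$ for an indecomposable summand $U$ of $N_{k_1}$. Let $k_2$ be the fixed field of the stabilizer in $C$ of the isomorphism class of $U$.

Suppose that $k_2=k$. Then $N_{k_1}$ is a multiple of $U$. The object $U$ is projective with respect to one of the schemes in Lemma~\ref{lm:negl}. It is then projective with respect to all conjugates of that scheme, and to their product. So $N_{k_1}$, and hence $N$, is $W$-projective for some $W\in\mathcal W$. Proposition~\ref{prop:unip} gives $\big(1-[W]/[W_0]\big)[N]=0$.

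Suppose that $k_2\neq k$. We use the usual argument of Clifford theory. The object $N$ is a summand of $N'=\cores_{k_2/k}U'$ for an indecomposable summand $U'$ of $\cores_{k_1/k_2}U$. Over $k_1$ the object $U'$ is a multiple of $U$, so $N'_{k_1}$ is a sum of $[k_2:k]$ conjugate blocks with no summands in common. Morphisms between different blocks lie in the radical. Hence $\End(U')$ surjects onto $\End(N')$ modulo its radical, and $N'$ is indecomposable. Thus $N=N'$, and $\theta[N]=0$ by the projection formula.

Now~\eqref{eq:kill} gives $\delta=0$, a contradiction.
\end{proof}

\subsection{Reflection of isomorphisms}

\begin{tm}\label{tm:reflect}
Let $Y$ be a flag variety over $k$ with $\KK^2(Y_F)=\KK^3(Y_F)=0$ for all $F/k$. Then $\GG(k)\to\GG(k(Y))$ is injective.
\end{tm}
\begin{proof}
The Tits algebras of $Y$ are trivial, so $Y$ is $A$-isotropic by Theorem~\ref{tm:iso}. We claim that $\tau(M)=\tau(M_{F(Y)})$ for all $F/k$ and $M\in\MM(F)$. Granting this, $\GG(F)\to\GG(F(Y))$ preserves the form $\langle\,,\rangle$, and Theorem~\ref{tm:detect} finishes the proof.

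We first show that the claim for $M$ over an elementary extension $F'=F(V)$ implies the claim for $M$ over $F$. For (E2), Lemma~\ref{lm:index} gives
$$
\tau(M)=\tau(M_{F'})=\tau(M_{F'(Y)})\geq\tau(M_{F(Y)})\geq\tau(M).
$$
For (E1) and (E3) we have $\chi(V)\neq0$ and
\begin{equation}\label{eq:mean}
\chi(u)=\chi(V)\,\varepsilon(u)\quad\text{for all }u\in A(V_{F(Y)}).
\end{equation}
This is clear for (E1). For (E3) it follows from Lemma~\ref{lm:norm}, because $\KK^3(Y_F)=0$.

Take $z\colon\un\to M_{F(Y)}$. Over $F'(Y)$ it is numerically equivalent to some $y$ defined over $F'$. Lift $y$ to a correspondence $\tilde y$ from $V$ to $M$. Let $z_0\colon\un\to M$ be the value of $\tilde y$ on the fundamental class, divided by $\chi(V)$. For $x\colon M_{F(Y)}\to\un$ put $u=x\circ\tilde y\in A(V_{F(Y)})$. Then~\eqref{eq:mean} gives
$$
x\circ z_0=\chi(u)/\chi(V)=\varepsilon(u)=x\circ y=x\circ z.
$$
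So $z$ is numerically equivalent to $z_0$, which is defined over $F$. The same applies to the twists of $M$, and the claim over $F$ follows.

Now suppose that $\tau(M)<\tau(M_{F(Y)})$. We have shown that this inequality persists under elementary extensions. It also persists in unions of chains, where both sides eventually stabilize. By Lemma~\ref{lm:tower} it holds over a good field $K$. But $Y(K)\neq\emptyset$ by Theorem~\ref{tm:good}. So $K(Y)/K$ is purely transcendental and creates no new rational correspondences, a contradiction.
\end{proof}

\section{Morava motives of flag varieties}\label{sec:res}

\subsection{General result}
We begin with a statement about flag varieties of unrelated groups.

\begin{prop}\label{prop:ker}
If $X$ and $X'$ are flag varieties over $k$ with $M(X)\cong M(X')$, then $\KK^i(X_F)=\KK^i(X'_F)$ for $i=2,3$ and all $F/k$.
\end{prop}
\begin{proof}
Suppose first that $X(F)\neq\emptyset$. Then $M(X'_F)$ has a Tate summand, so $X'_F$ is $A$-isotropic and $\KK^2(X'_F)=0$. Let $\alpha\in\HH^3(F)$ have order $p$. By Proposition~\ref{prop:nu}, $X'$ has a point over an $\alpha$-closed extension of $F$, so $\alpha\notin\KK^3(X'_F)$. Thus $\KK^3(X'_F)=0$.

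In general, apply this over $F(X)$ to get $\KK^i(X'_F)\subseteq\KK^i(X_F)$, and use symmetry.
\end{proof}

\begin{tm}\label{tm:main}
Let $G$ and $G'$ be inner twists of one quasi-split semi-simple group over $k$, and let $\Theta\subseteq\Delta$ be Galois-stable. Consider the conditions
\begin{enumerate}[{\rm (a)}]
\item $M(X_\Theta)\cong M(X'_\Theta)$;
\item $\KK^i(X_{\Psi,F})=\KK^i(X'_{\Psi,F})$ for $i=2,3$, all $F/k$ and all $\Psi\supseteq\Theta$ stable over $F$.
\end{enumerate}
Then {\rm(b)} implies {\rm(a)}. The converse holds if $\Theta=\Delta$. It also holds if $G$ is absolutely simple and $\Theta\neq\emptyset$, provided that in type $\mathsf D_{2m}$ we may change the identification of the diagrams by a Galois-equivariant automorphism preserving $\Theta$.
\end{tm}

Passing to function fields as in the last proof, we see that (b) is equivalent to the following condition.
\begin{enumerate}
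\item[(b$'$)] If $\Psi\supseteq\Theta$ and one of $X_{\Psi,F}$, $X'_{\Psi,F}$ has a rational point, then $\KK^2$ and $\KK^3$ of the other vanish.
\end{enumerate}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)}]
Suppose that $\delta=[X_\Theta]-[X'_\Theta]$ is non-zero. Choose $F/k$ with $\delta_F\neq0$ such that the sum of the split ranks of $G_F$ and $G'_F$ is maximal. By Lemma~\ref{lm:fam}(iii), $\delta_F\cdot[Y]=0$ for every connected flag scheme $Y$ whose function field increases one of the two ranks. We show that $\delta_F$ is a combination of twists of such classes $[Y]$. Then $\delta_F^2=0$, contrary to Theorem~\ref{tm:detect}.

Let $\Psi$ and $\Psi'$ be the Tits indices over $F$. If neither contains $\Theta$, then $X_\Theta$ and $X'_\Theta$ are themselves such schemes $Y$. So assume that $\Psi\supseteq\Theta$. By (b$'$) and Theorem~\ref{tm:reflect}, $\delta$ stays non-zero over $F(X'_\Psi)$. Maximality gives $\Psi'\supseteq\Psi$, and by symmetry $\Psi'=\Psi$. Now apply~\eqref{eq:BB} to maximal split tori of both groups. The zero-dimensional components cancel in $\delta_F$. The function field of any other component makes an anisotropic kernel isotropic, and so increases a rank.
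\end{proof}

For $\Theta=\Delta$ the converse is Proposition~\ref{prop:ker}. From now on we assume (a), with $G$ absolutely simple and $\Theta\neq\emptyset$. Lemma~\ref{lm:nu} and Proposition~\ref{prop:nu} give the following principle.
\begin{enumerate}
\item[$(*)$] Let $F/k$ be good or $\alpha$-closed, and let one of $X_\Theta$, $X'_\Theta$ have an $F$-point. Then both do. If one of the Tits indices of $G_F$ and $G'_F$ contains the other, then they are equal.
\end{enumerate}
Write $\beta$ and $\beta'$ for the Tits homomorphisms of $G$ and $G'$.

\begin{lm}\label{lm:D}
Let the type be $\mathsf D_{2m}$, let $p=2$, and let $\Theta$ be radical. Let $L/k$ be the smallest extension over which $G$ is of inner type. Then $\beta'_L=\beta_L\circ\sigma$ for a Galois-equivariant automorphism $\sigma$ of $\Delta$.
\end{lm}
\begin{proof}
Put $n=2m$. The set $\Theta$ consists of even vertices that are at most $n-2$. Let $F/L$ be good. By Theorem~\ref{tm:good} and $(*)$, the kernels of $\beta_F$ and $\beta'_F$ in $\Pi=(\ZZ/2)^2$ either are equal, or are distinct subgroups of order $2$.

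We claim that in the second case, for $m\geq3$, neither kernel contains $\omega_1$. Otherwise the two spaces $\mathfrak a_\Psi$ are given in the standard coordinates by
$$
x_{n-1}=x_n=0\qquad\text{and}\qquad x_1=x_2,\ x_3=x_4,\ \ldots,\ x_{n-1}=\pm x_n.
$$
Let the non-zero coordinates of $\lambda_\Theta$ have multiplicities $2a_1,2a_2,\ldots$, and put $j=\sum a_i$, so that $1\leq j\leq m-1$. By Lemma~\ref{lm:nu}, the two values of $\nu$ are
$$
2^{2j}\binom{2m-2}{2j}\frac{(2j)!}{\prod(2a_i)!}\qquad\text{and}\qquad2^j\binom mj\frac{j!}{\prod a_i!}.
$$
Since $\binom{2m-2}{2j}\geq\binom{m-1}j$, their ratio is at least $2^j(m-j)/m$. This exceeds $1$ for $m\geq3$, contrary to Proposition~\ref{prop:nu}.

Thus $\beta_F=0$ if and only if $\beta'_F=0$, and for $m\geq3$ the same holds for $\beta_1$ and $\beta'_1$. By Lemma~\ref{lm:tower} and Corollary~\ref{cl:SB} this is true over every extension of $L$. By Amitsur's theorem, $\beta_L$ and $\beta'_L$ have the same image, and for $m\geq3$ they agree on $\omega_1$. Hence $\beta'_L=\beta_L\circ\sigma$ for some automorphism $\sigma$ of $\Delta$.

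It remains to arrange equivariance when $L\neq k$. Both $\beta_L$ and $\beta'_L$ are $\Gal(L/k)$-equivariant. If they are injective, then $\sigma$ is equivariant. Otherwise their kernels are non-zero Galois-stable subgroups of equal order. The Galois group fixes at most one non-zero element of $\Pi$, so the kernels coincide, and we may take $\sigma=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
In the situation of Lemma~\ref{lm:D}, $\sigma$ preserves $\Theta$, and we change the identification so that $\beta_L=\beta'_L$. We verify (b$'$).

{\it Step 1: degree $2$.} Let $F$ be a good field over which $X_\Theta$ or $X'_\Theta$ has a point. We show that the two Tits indices agree, by induction on the order of the image of the Galois group in $\mathrm{Aut}(\Delta)$.

A vertex $i$ lies in the Tits index exactly when $\beta_i=0$ in $\HH^2(F_i)$. So by induction the indices agree at the vertices not fixed by the Galois group. At the fixed vertices they are determined by $\mathrm{Ker}\,\beta_F$ and $\mathrm{Ker}\,\beta'_F$. These are subgroups of $p$-power index in $\Pi^{\Gal(\overline F/F)}$, and by $(*)$ it suffices to show that one contains the other. This is automatic unless $p=2$ and $G_F$ is of inner type $\mathsf D_{2m}$. In that case, if $\Theta$ is not radical, the kernels share a non-zero element and so are nested. If $\Theta$ is radical, they are equal by our normalization.

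Now let $F$ be any field over which $X_\Theta$ or $X'_\Theta$ has a point. Passing to good mild extensions, we see that $\beta_i$ and $\beta'_i$ die over the same extensions of $F_i$. Hence $\langle\beta_i\rangle=\langle\beta'_i\rangle$ for all $i$. This proves (b$'$) for $\KK^2$.

{\it Step 2: degree $3$.} Suppose, by symmetry, that $X_\Psi(F)\neq\emptyset$ and that $\alpha\in\KK^3(X'_{\Psi,F})$ has order $p$. We may assume that $F$ is $\alpha$-closed. It suffices to show that the two Tits indices are nested. Then $(*)$ gives $X'_\Psi(F)\neq\emptyset$, which contradicts $\alpha\neq0$.

Let $G_F$ be of classical, non-trialitarian type. By Step 1 the algebras $\beta_1$ and $\beta'_1$ have the same Schur index. For a fixed Schur index, the possible Tits indices form a chain ordered by the Witt index~\cite[Table~II]{Ti}, with one exception: a hyperbolic form of type ${}^1\mathsf D_{2m}$ over a non-split algebra singles out one of the two half-spin vertices. That vertex is the half-spin vertex with trivial Tits algebra, so it is the same for both groups.

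In the remaining types let $G_0$ be as in Lemma~\ref{lm:base}, with Tits index $\Psi_0$. By Step 1 the Tits classes of $G$ and $G'$ agree, up to a sign in type $\mathsf E_6$. The opposition involution removes this sign without changing Tits indices. So we may regard $G$ and $G'$ as twists of $G_0$ by $G_0$-torsors $\eta$ and $\eta'$, and both Tits indices lie in $\Psi_0$.

For a parabolic subgroup $Q\subseteq G_0$, the variety $\eta/Q$ is $A$-isotropic by Theorem~\ref{tm:iso}. Since $F$ is $\alpha$-closed, it has a point if and only if $\KK^3(\eta/Q)=0$. By Lemma~\ref{lm:ker} this means $n_Qr(\eta)=0$. The same holds for $\eta'$. The orders of $r(\eta)$ and $r(\eta')$ are powers of $p$, so one divides the other, and the Tits indices are nested.
\end{proof}

\begin{cl}\label{cl:twist}
Let $G=\prod\Res_{k_j/k}G_j$ be simply connected, with $G_j$ absolutely simple. Let $\xi=(\xi_j)$ be a $G$-torsor with $r(\xi_j)=0$ for all $j$. Then $M({}_\xi X)\cong M(X)$ for every flag variety $X$ of $G$.
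\end{cl}
\begin{proof}
By (R1), the extension $F(\xi)/F$ is injective on $\HH^2$ and $\HH^3$ for every $F/k$. The flag varieties of $G$ and ${}_\xi G$ become isomorphic over it. So (b$'$) holds.
\end{proof}

\subsection{The case of inner type}
We count $\mathsf B_1$, $\mathsf C_1$ and $\mathsf D_3$ as type $\mathsf A$. When $T(E)=0$, the Rost invariant $r(E)$ is defined through any lift of $E$ to the simply connected cover over an extension of degree prime to $p$, see~\cite[Section~2.3]{LP}.

\begin{tm}\label{tm:inner}
Let $G$ be a split simple group over $k$, let $P\neq G$ be a parabolic subgroup of type $\Theta$, and let $E$, $E'$ be $G$-torsors. Then $M(E/P)\cong M(E'/P)$ if and only if the following conditions hold.
\begin{enumerate}[{\rm (1)}]
\item $T(E)=T(E')$ and $T_P(E)=T_P(E')$.
\item $\langle r(E_{k(X)})\rangle=\langle r(E'_{k(X)})\rangle$, where $X=\prod_{b\in T(E)}\SB(b)$.
\item Suppose that $p=2$ and $\Theta$ is radical. In types $\mathsf B_n$ and $\mathsf C_{2m}$, the group ${}_{E'}G$ is the twist of ${}_EG$ by an ${}_EG^{\mathrm{sc}}$-torsor $\xi$ with $r(\xi)=0$. In type $\mathsf D_{2m}$ with $m\geq3$, one has $\beta_1(E)=\beta_1(E')$.
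\end{enumerate}
\end{tm}
\begin{proof}
We may assume that $G$ is adjoint.

{\it Necessity.} By Theorem~\ref{tm:main} we may assume (b), since the diagram automorphism allowed there does not affect (1)--(3). Taking $\Psi=\Delta$ and $\Psi=\Theta$ gives (1) and (2). In type $\mathsf D_{2m}$, taking $\Psi=\Theta\cup\{1\}$ gives (3).

Let the type be $\mathsf B_n$ or $\mathsf C_{2m}$, with $p=2$ and $\Theta$ radical. By (1) the Tits classes agree, so ${}_{E'}G$ is the twist of ${}_EG$ by some ${}_EG^{\mathrm{sc}}$-torsor $\xi$. Suppose that $\alpha=r(\xi)\neq0$. It has order $2$ by (R4), and we pass to an $\alpha$-closed field. Take $G_0$ and $\eta$ from Lemma~\ref{lm:base}, and $\eta'$ as in (R2).

A minimal parabolic subgroup $Q$ of $G_0$ has type containing $\Theta$. Its Levi subgroup is a split torus, or $\mathrm{GL}_1(D)\times\mathbb G_{\mathrm m}^{n-2}$ in type $\mathsf B_n$, or $\mathrm{GL}_1(D)^m$ in type $\mathsf C_{2m}$. So $n_Q=1$. By (b) and Lemma~\ref{lm:ker}, $\langle r(\eta)\rangle=\langle r(\eta')\rangle$. Then (R4) gives $\alpha=r(\eta')-r(\eta)=0$, a contradiction.

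{\it Sufficiency.} In type $\mathsf D_{2m}$ with $p=2$ and $\Theta$ radical, (1) and (3) show that $\beta$ and $\beta'$ differ by an automorphism of $\Delta$. Applying it to $E'$, we may assume that $\beta=\beta'$.

We verify (b$'$). By symmetry, let $X_\Psi(F)\neq\emptyset$ with $\Psi\supseteq\Theta$. A non-zero element of either kernel of $X'_{\Psi,F}$ survives in some reduced extension, by Lemmas~\ref{lm:tower} and~\ref{lm:closed}. So we may assume that $F$ is reduced. In type $\mathsf A$ the two central simple algebras generate the same subgroup of the Brauer group. They have the same Schur index, and $X'_\Psi(F)\neq\emptyset$.

In the other types $\beta'_F=\pm\beta_F$. If $\Pi$ is cyclic, this follows from (1), since $|\Pi|\leq4$. In type $\mathsf D_{2m}$ with $\Theta$ not radical, (1) shows that the two maps have the same image and vanish on a common non-zero element, so they are equal. The sign matters only in types $\mathsf D_{2m+1}$ and $\mathsf E_6$. There the opposition involution removes it, and changes neither (2) nor the fields over which $X'_\Psi$ has a point. So we assume that $\beta'_F=\beta_F$.

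Then $\KK^2(X'_{\Psi,F})=0$. Moreover $X'_{\Psi,F}=\xi/Q$, where $\xi$ is a torsor under $H=({}_EG^{\mathrm{sc}})_F$ and $Q\subseteq H$ is parabolic of type $\Psi$. By Lemma~\ref{lm:ker} it remains to show that $n_Qr(\xi)=0$.

Let $e$ be the exponent of $T(E_F)$. If $e>1$ and the type is $\mathsf B_n$ or $\mathsf C_{2m}$, then $p=2$ and $\Theta$ is radical, so by (3) we may take $r(\xi)=0$. In all other cases $e\mid n_Q$ by (R3), because $Q$ contains the center.

There is an extension $F'/F$ of degree $e$ that splits $T(E_F)$. For cyclic $T(E_F)$ this holds because index equals exponent. For $T(E_F)=(\ZZ/2)^2$ it is Albert's theorem on two quaternion algebras whose product is not a division algebra. The variety $X_{F'}$ is rational, so (2) gives $r(E'_{F'})=u\cdot r(E_{F'})$ for an integer $u$ prime to $p$.

In types $\mathsf C$ and $\mathsf D$, (R2) and (R4) now show that $r(\xi)_{F'}=0$. Hence $e\,r(\xi)=0$, and we are done.

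In the remaining cases take $G_0$ and $\eta$ from Lemma~\ref{lm:base}, and $\eta'$ as in (R2). The group $G_0$ splits over $F'$, so $r(\eta')-u\,r(\eta)$ dies over $F'$ and is killed by $e$. The $H$-torsor that twists $H$ back into $G_0$ has invariant $-r(\eta)$. It reduces to $Q$, because $G_0$ has a parabolic subgroup of type $\Psi$. Therefore
$$
n_Q\,r(\xi)=n_Q\big(r(\eta')-u\,r(\eta)\big)+(u-1)\,n_Q\,r(\eta)=0.\qedhere
$$
\end{proof}

\end{document}
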